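# Hole Hopping Limit on Bose-Einstein Condensation of Excitons in Quantum Coupled 0D-2D Heterostructures

Claude

*Autonomous unpublished manuscript*

# ABSTRACT

We derive rigorous limits on the condensation temperature of excitons whose holes are held in quantum dots (0D) and whose electrons move in a quantum well (2D). Let $J$ be the total amplitude for moving a hole out of one dot. For $k_BT>J$, no exciton mode holds more than $1/(1-J/k_BT)$ excitons, and coherence decays exponentially with the number of hops between dots. This holds for any binding energy, electron dynamics, interaction range and geometry, and the threshold is optimal in this class. Random dot energies of spread $W$ lower it to order $J^{3/2}/W^{1/2}$. In a planar array, a Berezinskii-Kosterlitz-Thouless phase is further confined below order $(J^2/W)\ln(W/J)$. For plausible hopping amplitudes, these results exclude an equilibrium condensate at the 70 K reported for InAs dots on GaAs. They also show that higher temperatures require faster transfer between dots, whatever the binding energy.

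**I. Introduction.**

Here we ask how warm a condensate of excitons anchored to quantum dots can be. Bhunia et al.[1] observed photocapacitance oscillations in a GaAs/AlAs/InAs diode and attributed them to excitonic Bose-Einstein condensation (BEC) over 200 μm below 70 K. They supported this with Bose gas formulas and predicted higher temperatures for more strongly bound excitons. A sequel[2] proposed quantum registers based on this state, although the group recently found no large-scale spatial coherence in the photoluminescence[3]. Those formulas ignore the fact that an exciton can move only if its hole changes dots. We replace them with bounds for the full interacting electron-hole system.

The limit of immobile holes is understood. Elitzur's theorem[4] then forbids excitonic order[5], and hole hopping can restore it[6]. At finite hopping, Koma and Tasaki[7] proved power law decay in two dimensions for arbitrary density interactions. They remarked that exponential decay is expected at high temperature, and their bound does not prove it. Phase stiffness bounds[8,9] limit the transition temperature, but they presuppose a Berezinskii-Kosterlitz-Thouless (BKT) transition. The authors of Ref. 8 obtained no such bound in three dimensions.

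Existing proofs of exponential decay depend on the interaction strength[10], or on a special local form of the interaction[11,12,13,14]. A screening electron gas with long-range Coulomb forces meets neither requirement. Mean-field upper bounds on the transition temperature are known for classical spins[15,16]. Rigorous suppression of condensation by disorder is known in particular models[17,18].

To our knowledge, Theorem 1 below is the first proof of exponential decay that allows arbitrary interactions and has the optimal threshold. Theorems 2 and 3 show that disorder lowers the temperature scale by a power of $J/W$, still with arbitrary interactions. The work is entirely analytical. Two auxiliary lemmas are proved in Section IX.

**II. Coupled 0D-2D model and the hole charge of each dot.**

Let $n_x\in\{0,\dots,g\}$ be the number of holes in dot $x$ of a finite array. We consider

$$H=H_0+\sum_x\epsilon_xn_x+\sum_{x\ne y}K_{xy},\qquad [H_0,n_x]=0\ \text{ for all }x. \tag{1}$$

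Nothing else is assumed about the Hermitian operator $H_0$. It may contain electron motion in the well, resonant electron tunneling through the dots, all Coulomb density interactions, phonons, magnetic fields and the chemical potentials. It therefore describes excitons, trions and screening without approximation. We impose an arbitrary finite cutoff on the Hilbert space, and no bound depends on it.

An operator $O$ has *charge* $q$ if $[n_v,O]=q_vO$ for every dot $v$. Write $\mathbf 1_x$ for unit charge on dot $x$. The term $K_{xy}=K_{yx}^\dagger$ is any operator of charge $\mathbf 1_x-\mathbf 1_y$, such as hole tunneling or Förster transfer from $y$ to $x$. We set

$$\kappa_{xy}=\|K_{xy}\|,\qquad J=\max_x\sum_y\kappa_{xy}. \tag{2}$$

For tunneling amplitude $t$ to six neighbors, with at most one hole per dot, $J=6t$. Two dots are *linked* if $\kappa_{xy}>0$, and $d(x,y)$ is the least number of links joining them.

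With $\beta=1/k_BT$ and $Z=\mathrm{Tr}\,e^{-\beta H}$, the first order coherence is

$$G(x,y)=\langle X_x^\dagger X_y\rangle=Z^{-1}\mathrm{Tr}\,[X_x^\dagger X_y\,e^{-\beta H}]. \tag{3}$$

Here $X_x^\dagger$ is any operator of charge $\mathbf 1_x$ and norm at most one. The main example creates a hole in dot $x$ together with an electron in any normalized orbital, however extended. The largest eigenvalue $N_0$ of the matrix $G$ is the occupation of the most populated exciton mode. BEC means that $N_0$ grows in proportion to the number of dots[19].

We also use the Hamiltonian $H(s)$ obtained by replacing $K_{xy}$ with $s_xs_yK_{xy}$, where $0\le s_x\le1$. Lemma 1 gives

$$\mathrm{Tr}\,e^{-\beta H(s)}\le Z. \tag{4}$$

**III. Why is there no condensate when $k_BT$ exceeds the hole hopping?**

**Theorem 1.** *If $\beta J<1$, then for every $H_0$ and all dot energies,*

$$|G(x,y)|\le(\beta J)^{d(x,y)},\qquad N_0\le\max_x\sum_y|G(x,y)|\le\frac1{1-\beta J}. \tag{5}$$

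*More generally, $|\langle O\rangle|\le\|O\|(\beta J)^{D}$ if at least $D$ hops are needed to cancel the charge of $O$.*

The proof is a quantum counterpart of the Ward identity and random walk arguments for classical spins[15,16]. It needs no positivity of the expansion weights.

*Proof.* Consider all amplitudes

$$F=Z^{-1}\mathrm{Tr}\big[O_0\,e^{-(\beta-\tau_k)H(s)}O_k\cdots O_2\,e^{-(\tau_2-\tau_1)H(s)}O_1\,e^{-\tau_1H(s)}\big], \tag{6}$$

where each $O_i$ has a definite charge and norm at most one. Let $A(q)$ be the supremum of $|F|$ over $k$, the ordered times, $s$, and all such operators with total charge $q$. Lemma 1 gives $A(q)\le1$. The total hole number is conserved, so $A(q)=0$ unless $\sum_vq_v=0$. Any other nonzero $q$ has a dot $v$ with $q_v\ge1$.

Expand the exponentials in Eq. 6 as absolutely convergent Dyson series in the hopping. Suppose a term has $N_{\rm out}$ hops out of $v$ and $N_{\rm in}$ hops into $v$. Its trace vanishes unless $N_{\rm out}=N_{\rm in}+q_v$. It is therefore proportional to $s_v^{2N_{\rm out}-q_v}$.

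Multiplying each term by $N_{\rm out}$ is the same as inserting one outgoing hop at an arbitrary time. Resumming the series gives the exact identity

$$\frac{\partial}{\partial s_v}\big(s_v^{q_v}F\big)=-2s_v^{q_v}\sum_{v'}s_{v'}\int_0^\beta d\tau\;F[K_{v'v}\text{ inserted at }\tau]. \tag{7}$$

The integrand is $\kappa_{v'v}$ times an amplitude of the form (6) with charge $q-\mathbf 1_v+\mathbf 1_{v'}$. Integrate over $s_v$ from zero and divide by $s_v^{q_v}$. This produces the factor $2s_v/(q_v+1)\le1$, and the case $s_v=0$ follows by continuity. Hence

$$A(q)\le\beta\sum_{v'}\kappa_{vv'}\,A(q-\mathbf 1_v+\mathbf 1_{v'}). \tag{8}$$

Eq. 8 can be applied $D$ times before the charge can vanish, which gives $A(q)\le(\beta J)^D$. For $G(x,y)$ we have $D=d(x,y)$.

Next let $\chi=\max_v\sum_yA(\mathbf 1_v-\mathbf 1_y)$, which is finite. The term $y=v$ is at most one. Applying Eq. 8 to the other terms gives $\chi\le1+\beta J\chi$. No eigenvalue of a matrix exceeds its largest absolute row sum, so Eq. 5 follows. ∎

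Overlap of the electron wave functions, however large, thus cannot produce coherence above $J/k_B$. The theorem also covers the Hubbard models of Ref. 7, with $\kappa_{xy}=2|t_{xy}|$. Their on-site pair correlations are at most $(\beta J)^{2d(x,y)}$ in every dimension.

**IV. Can the threshold $k_BT=J$ be improved?**

It cannot be improved without further assumptions. Take $H_0=0$, $\epsilon_x=0$ and

$$X_x=\sum_{n=1}^g|n-1\rangle\langle n|_x,\qquad K_{xy}=-\kappa_{xy}X_x^\dagger X_y.$$

Consider a fixed product of these shift operators as $g\to\infty$. Its normalized trace tends to one if it has zero charge, and it is zero otherwise. Angular averages obey the same rule when $X_x$ is replaced by $e^{i\theta_x}$. Expanding $e^{-\beta H}$, we see that on any finite array $G$ converges to the correlation of the classical XY model with pair couplings $2\kappa_{xy}$.

For reflection positive couplings on a periodic lattice, the infrared bound[20] proves long-range order in that model whenever

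$$\beta J>I\equiv\Big\langle\frac1{1-\hat\kappa(k)/J}\Big\rangle_{\rm Brillouin\ zone}. \tag{9}$$

For nearest neighbors on the cubic lattice, $I\approx1.52$. On the square lattice, the couplings $\kappa_{xy}\propto|x-y|_1^{-p}$ are reflection positive, and $I\to1$ as $p$ decreases to 2 (Ref. 21).

So for every $\beta J>1$ there are planar arrays of the form (1), with $g$ large enough, whose $N_0$ is proportional to the number of dots. For $g=1$ the threshold is correct to within a factor of two, because half-filled hard-core bosons with all-to-all hopping condense[22] below $k_BT=J/2$. These examples establish optimality and are not models of the InAs sample.

**V. Random dot energies and the loss of coherence far below the hopping scale.**

Self-assembled dots differ in size. We now take the $\epsilon_x$ to be independent random variables, each with a single-peaked probability density of height at most $1/W$. The operators $H_0$ and $K_{xy}$ do not depend on them. We write $\mathbb E$ for the disorder average.

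One might expect a sufficiently strong interaction to pull the dots back into resonance, and such compensation was suggested in Ref. 2. The next result limits what any interaction can do.

**Theorem 2.** *Let each dot be linked to at most $z$ others. For every $H_0$,*

$$k_BT\ge3000\,(g+1)^2z^2\,J\sqrt{J/W}\quad\Longrightarrow\quad\mathbb E\,|G(x,y)|\le2^{-d(x,y)}. \tag{10}$$

*Proof.* We may assume $x\neq y$ and, by Theorem 1, $\beta J\ge1/2$. Divide $[0,\beta]$ into $M=\lceil8\beta J\rceil$ slices of length $\sigma=\beta/M$. Then $M\le10\beta J$ and $J\sigma\le1/8$.

*(i) Grouping the histories.* Expand $ZG(x,y)$ in the hopping. Call a dot active in a term if some hop touches it. The dot $x$ is active in every nonzero term.

Let $C$ be the linked cluster of active dots containing $x$, and let $N=|C|$. No hop touches the outer boundary $\partial C$, so charge conservation in $C$ forces $y\in C$. Hence $N>d(x,y)$. There are at most $(ez)^N$ linked sets of size $N$ containing $x$ (Ref. 23).

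Let $S_j\subset C$ be the dots first touched in slice $j$. Call a hop *exposed* if it lies in slice $j$ and touches $S_j$. Fix $C$, the sets $S_j$, the exposed hops with their times, and the occupations of $C$ at time zero. There are at most $(g+1)^N$ choices of these occupations.

Now resum all the other hops. Between exposed hops, slice $j$ evolves with the Hamiltonian $H_j$ that has no hopping at $\partial C\cup S_j\cup\dots\cup S_M$.

*(ii) Bounding one group.* During slice $j$, the occupations $\nu(\tau)$ of $S_j$ are fixed by the exposed hops. The later sets $S_i$, $i>j$, keep their initial occupations. Let $Z_j(\nu)$ be the trace of $e^{-\beta H_j}$ over the sector with these occupations, and put $Y_j=\sum_\nu Z_j(\nu)$. Eq. 4 gives $Y_j\le Z$.

By Lemma 1(a), the group contributes to $|G|$ at most the product of the exposed $\kappa$'s times $\prod_jR_j$, where

$$R_j=\exp\Big[\frac1\beta\int_{\text{slice }j}\ln\frac{Z_j(\nu(\tau))}{Y_j}\,d\tau\Big]\le1. \tag{11}$$

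We set $R_j=0$ if a required sector is empty. The energies of the later sets cancel in the ratio, so $R_j$ is independent of $\epsilon_v$ for $v\in S_i$, $i>j$. We can therefore average over the energies of $S_M$ first, then $S_{M-1}$, and so on, treating one factor at a time.

*(iii) Averaging one slice.* The exposed hops of slice $j$ touch every dot of $S_j$, so they contain a minimal subset that does so. We overcount by summing over all possible sets $B_j$ of directed links of such a subset. Clearly $|B_j|\ge|S_j|/2$. By minimality, each $b\in B_j$ has an end $v_b\in S_j$ that no other member of $B_j$ touches.

Hold the remaining exposed hops fixed, and define

$$\mu_b=\int_{\text{slice }j}\nu_{v_b}(\tau)\,d\tau.$$

Then $\mu_b=\text{const}\pm\tau_b$, where $\tau_b$ is the time of the selected hop on $b$. The vector $\mu$ thus ranges over a cube of side $\sigma$, with unit Jacobian.

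As a function of the energies $\epsilon=(\epsilon_{v_b})$, Eq. 11 has the form

$$R_j=w(\mu)\,e^{-\epsilon\cdot\mu-\Phi(\epsilon)},\qquad\Phi=M^{-1}\ln Y_j.$$

The function $\Phi$ is convex, and $R_j\le1$ for all real $\epsilon$. Lemma 2 then bounds the average of $\int R_j\,d\mu$ by $(4\pi\sigma/W)^{|B_j|/2}$, whatever the other energies are.

The directed links touching $S_j$ have total weight at most $2J|S_j|$. Summing over the remaining exposed hops and integrating their times therefore costs at most $e^{2J\sigma|S_j|}\le e^{|S_j|/4}$.

*(iv) Summing the groups.* Label each link of $B_j$ by $j$. The resulting set of labeled links has at least $N/2$ members. It also determines the sets $S_j$, because the first slice of a dot is the smallest label touching it.

Each labeled link has weight $\kappa_b\sqrt{4\pi\sigma/W}$. The total weight of all possible labeled links in $C$ is at most $N\delta$, where

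$$\delta=MJ\sqrt{4\pi\sigma/W}\le\sqrt{40\pi}\;\beta J\sqrt{J/W}. \tag{12}$$

The hypothesis gives $\delta\le0.00374/[(g+1)z]^2<1/2$. The sum over sets of labeled links is therefore at most

$$\sum_{k\ge N/2}\frac{(N\delta)^k}{k!}\le(2\delta)^{N/2}\sum_{k\ge0}\frac{(N/2)^k}{k!}=(2e\delta)^{N/2}.$$

Collecting the factors, we obtain

$$\mathbb E|G(x,y)|\le\sum_{N>d(x,y)}\big[e^{5/4}z(g+1)\sqrt{2e\delta}\,\big]^N. \tag{13}$$

The bracket is below $1/2$, which proves Eq. 10. ∎

As $W/J$ grows, coherence is therefore lost at temperatures that are an arbitrarily small fraction of $J/k_B$, in any dimension. The constant in Eq. 10 is too large for numerical use, so we next derive a practical planar bound.

**VI. How fast must coherence decay in a planar array?**

**Theorem 3.** *Let $g=1$, and let the dots lie on a triangular lattice of spacing $a$, with nearest neighbor links $\kappa_{xy}\le t$. Let the energies be random as in Section V, with $W\ge60t$. For every $H_0$ and all $x\neq y$,*

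$$\mathbb E\ln|G(x,y)|\le-\eta\ln\frac{|x-y|}a+c,\qquad\eta=\frac{k_BT}{2\sqrt3\,\pi\varphi t},\qquad\varphi=\frac{60t}W\Big(1+\ln\frac W{60t}\Big), \tag{14}$$

*where $c$ depends only on $\eta$.*

With $\varphi$ replaced by one, this is the bound given by the method of McBryan and Spencer[24] as used in Ref. 7. The new ingredient is the factor $\varphi$. It comes from averaging over a single dot energy, in the spirit of Wegner's estimate[25].

*Proof.* For a link $b=\{v,v'\}$ put $V_b=K_{vv'}+K_{v'v}$. Since $g=1$, its norm is $\kappa_b$. Conjugate the trace in Eq. 3 by $\exp(-\sum_vf_vn_v)$, with $f$ real. For any matrix $H'$, the trace norm of $e^{-\beta H'}$ is at most $\mathrm{Tr}\,e^{-\beta(H'+H'^\dagger)/2}$ (Ref. 7). This gives

$$\ln|G(x,y)|\le f_y-f_x-\beta\int_0^1\langle Q\rangle_\lambda\,d\lambda,\qquad Q=\sum_b[\cosh(f_v-f_{v'})-1]\,V_b, \tag{15}$$

where $\langle\cdot\rangle_\lambda$ is the thermal average for $H+\lambda Q$. We require $|f_v-f_{v'}|\le\ln2$ on links. Then $H+\lambda Q$ has the form (1), with total hopping at most $J'=7.5t$.

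Fix a link $b$ and one of its ends $v$. Write

$$H+\lambda Q+uV_b/\kappa_b=H_{\rm d}+L+L^\dagger,$$

where $H_{\rm d}$ conserves $n_v$, $L$ raises it, and $\|L\|\le\ell=J'+|u|$. Let $e^{-\beta\Delta}$ be the ratio of the partition functions of $H_{\rm d}$ in the sectors $n_v=1$ and $n_v=0$. Then $\Delta$ equals $\epsilon_v$ plus a quantity independent of $\epsilon_v$.

Expand in $L+L^\dagger$. Lemma 1(a) bounds each term by the corresponding term for a two-level system with splitting $\Delta$ and coupling $\ell$. Together with Lemma 1(b), this gives

$$0\le\Omega(u)\equiv\frac1\beta\ln\frac{\mathrm{Tr}\,e^{-\beta(H_{\rm d}+L+L^\dagger)}}{\mathrm{Tr}\,e^{-\beta H_{\rm d}}}\le\frac1\beta\ln\frac{\cosh\big(\beta\sqrt{\Delta^2/4+\ell^2}\big)}{\cosh(\beta\Delta/2)}\le\frac{\ell^2}{|\Delta|}. \tag{16}$$

The function $\Omega$ is convex, so $|\Omega'(0)|\le\max_\pm\Omega(\pm J')/J'\le30t/|\Delta|$. Also $\Omega'(0)=-\langle V_b\rangle_\lambda/\kappa_b$. The density of $\epsilon_v$ is at most $1/W$, and therefore

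$$\mathbb E\,|\langle V_b\rangle_\lambda|\le\frac tW\int_{-W/2}^{W/2}\min\Big(1,\frac{30t}{|\Delta|}\Big)d\Delta=\varphi t. \tag{17}$$

Finally, let $r=|x-y|$ and $r_0=a\max(1,\eta/\ln2)$. Distances $r\le2r_0$ are absorbed in $c$. For larger $r$, choose

$$f_v=\eta\,[h(|v-x|)-h(|v-y|)],\qquad h(\rho)=\max\Big\{0,\ \ln\frac{r}{2\max(\rho,r_0)}\Big\}.$$

This meets the condition on links and gives $f_x-f_y=2\eta\ln(r/2r_0)$. The gradient of $f$ is at most $\eta/\rho$ at distance $\rho$ from the nearer center. Discretization errors and higher powers of the gradient are thus summable, and

$$\sum_b[\cosh(f_v-f_{v'})-1]\le\frac{\sqrt3}2\int|\nabla f|^2+O(1)=2\sqrt3\,\pi\eta^2\ln\frac ra+O(1).$$

Eqs. 15 and 17 now bound the coefficient of $\ln(r/a)$ by $-2\eta+2\sqrt3\,\pi\beta\varphi t\eta^2=-\eta$. ∎

In the standard theory[26], a BKT phase has a decay exponent of at most $1/4$. Applying this criterion to the geometric mean of $|G|$, such a phase requires

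$$k_BT\le\frac{\sqrt3\,\pi}2\,\varphi t. \tag{18}$$

For strong disorder this is of order $(t^2/W)\ln(W/t)$.

**VII. Additional discussions on the InAs/GaAs sample.**

The hole hopping of the sample in Ref. 1 is not reported there, so the inputs below are estimates. Its dot density of $10^{11}$/cm² corresponds to a triangular spacing $a=34$ nm, and to about $3\times10^7$ dots under the contact. An unusually close pair of dots can be treated as one site, since Theorem 1 is independent of $g$.

By Theorem 1, condensation at 70 K needs $J\ge6.0$ meV, or $t\ge1.0$ meV. A triangular array has band mass $m=\hbar^2/(3ta^2)$. The confined holes would thus have to move with $m\le0.022m_0$, where $m_0$ is the free electron mass. This is less than half the $0.058m_0$ that Ref. 1 assigns to a free exciton.

Suppose, generously, that confinement adds no mass at all, so that $m=0.058m_0$ and $t=0.38$ meV. At 70 K, Eq. 5 then allows fewer than two excitons in any mode. The coherence length is at most $a/\ln(1/\beta J)\approx35$ nm, compared with the proposed 200 μm.

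A rough tunneling estimate gives a smaller amplitude. For a gap of 10 nm between dots, a barrier $V=0.1$ eV and a hole mass of $0.2m_0$, we find $t\sim Ve^{-7.2}\approx0.07$ meV. Any $t<0.14$ meV also excludes condensation at the measurement temperature of 10 K. Table 1 lists both cases.

Oscillations that stay in phase over a large area do not contradict these bounds. Identical uncoupled Coulomb islands under a common gate have capacitance oscillations exactly in step, although $G(x,y)=0$ for $x\ne y$. We do not identify the mechanism in the actual diode. An explanation without condensation was proposed by Vdovin et al.[27].

Our conclusions assume thermal quasi-equilibrium, as do the condensation estimates of Ref. 1. They also assume that the holes reside in the dots. They do not cover strongly driven states, or holes delocalized in a wetting layer.

**VIII. Conclusions.**

The condensation temperature of anchored excitons obeys $k_BT_c\le J$ for every interaction, and the coefficient is optimal. Disorder lowers the limit to order $J^{3/2}/W^{1/2}$ in any dimension, and to order $(J^2/W)\ln(W/J)$ for a planar BKT phase. We have not shown that these two disorder scales are optimal.

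A larger binding energy cannot lift any of these limits. Condensation at room temperature needs $J\ge26$ meV. With the band mass relation above and $m=0.2m_0$, this corresponds to at least about $4\times10^{12}$ dots/cm², some forty times the density used in Ref. 1.

**IX. Mathematical Methods.**

**Lemma 1.** *(a) Let $H_i$ be Hermitian, let $P_i$ be projections commuting with $H_i$, and let $\tau_i\ge0$ sum to $\beta$. Then*

$$\Big|\mathrm{Tr}\prod_iO_iP_ie^{-\tau_iH_i}\Big|\le\prod_i\|O_i\|\,\big(\mathrm{Tr}\,P_ie^{-\beta H_i}\big)^{\tau_i/\beta}.$$

*(b) Eq. 4 holds for every Hamiltonian of the form (1).*

*Proof.* Part (a) is Hölder's inequality for Schatten norms with exponents $\beta/\tau_i$.

For (b), take $\theta_x=\pm\arccos s_x$ with independent fair signs, and put $U=\exp(i\sum_x\theta_xn_x)$. Conjugation by $U$ multiplies $K_{xy}$ by $e^{i(\theta_x-\theta_y)}$ and leaves the other terms unchanged. The mean of $UHU^\dagger$ is therefore $H(s)$. The function $H\mapsto\mathrm{Tr}\,e^{-\beta H}$ is convex and unitarily invariant, which gives Eq. 4. ∎

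**Lemma 2.** *Let $\Phi$ be smooth and convex on $\mathbb R^l$. Let $w\ge0$ be defined on a cube of side $\sigma$, and suppose that $R=w(\mu)e^{-\epsilon\cdot\mu-\Phi(\epsilon)}\le1$ for all $\mu$ and all real $\epsilon$. If the components of $\epsilon$ are distributed as in Section V, then*

$$\mathbb E\int R\,d\mu\le(4\pi\sigma/W)^{l/2}. \tag{19}$$

*Proof.* Put $\gamma=W/\sigma$ and $u=\epsilon-\gamma\mu$. Let $\bar\epsilon(u)$ minimize $\Phi(\bar\epsilon)+|\bar\epsilon-u|^2/2\gamma$, so that $\nabla\Phi(\bar\epsilon)=(u-\bar\epsilon)/\gamma$. The hypothesis at $\bar\epsilon$ and convexity give, respectively,

$$\ln w(\mu)\le\Phi(\bar\epsilon)+\bar\epsilon\cdot\mu,\qquad\Phi(\epsilon)\ge\Phi(\bar\epsilon)+(u-\bar\epsilon)\cdot(\epsilon-\bar\epsilon)/\gamma.$$

Combining them, we find

$$R\le\exp\big(-|\epsilon-\bar\epsilon(u)|^2/\gamma\big).$$

This step is Carlier's refinement of the Fenchel-Young inequality[28].

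Change variables from $\mu$ to $u$, with Jacobian $\gamma^{-l}$. For fixed $u$, each $\epsilon_v$ lies in an interval of length $\gamma\sigma=W$ that moves with $u_v$. Bound its density by the supremum over that interval. For a single-peaked density of height at most $1/W$, this supremum has integral at most 2 over $u_v$. The Gaussian integral over $\epsilon$ is at most $(\pi\gamma)^{l/2}$. The product is $(2\sqrt{\pi/\gamma})^l$, which is Eq. 19. ∎

**References.**

1. A. Bhunia, M. K. Singh, M. Al Huwayz, M. Henini and S. Datta, arXiv:1910.10444.
2. A. Bhunia, M. K. Singh, M. Al Huwayz, M. Henini and S. Datta, arXiv:2107.13518.
3. S. V. U. Vedhanth et al., arXiv:2604.26358.
4. S. Elitzur, Phys. Rev. D 12, 3978 (1975).
5. V. Subrahmanyam and M. Barma, J. Phys. C 21, L19 (1988).
6. C. D. Batista, Phys. Rev. Lett. 89, 166403 (2002).
7. T. Koma and H. Tasaki, Phys. Rev. Lett. 68, 3248 (1992); arXiv:cond-mat/9709068.
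8. T. Hazra, N. Verma and M. Randeria, Phys. Rev. X 9, 031049 (2019).
9. S. Das Sarma and Y.-Z. Chou, arXiv:2610.22037.
10. M. Kliesch, C. Gogolin, M. J. Kastoryano, A. Riera and J. Eisert, Phys. Rev. X 4, 031019 (2014).
11. D. Ueltschi, J. Stat. Phys. 95, 693 (1999).
12. M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej and J. Yngvason, Phys. Rev. A 70, 023612 (2004).
13. A. Adhikari, J. Henheik, M. Lemm and T. Wessel, arXiv:2508.15907.
14. *Rigorous lower bound on the Mott gap in the Hubbard model on arbitrary graphs*, arXiv:2612.19847.
15. M. Aizenman and B. Simon, Commun. Math. Phys. 77, 137 (1980); B. Simon, J. Stat. Phys. 22, 491 (1980).
16. D. Brydges, J. Fröhlich and T. Spencer, Commun. Math. Phys. 83, 123 (1982).
17. T. C. Dorlas, L. A. Pastur and V. A. Zagrebnov, arXiv:math-ph/0603047.
18. R. Seiringer and S. Warzel, arXiv:1512.05282.
19. O. Penrose and L. Onsager, Phys. Rev. 104, 576 (1956).
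20. J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. 50, 79 (1976); J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, ibid. 62, 1 (1978).
21. M. Biskup, L. Chayes and N. Crawford, J. Stat. Phys. 122, 1139 (2006).
22. B. Tóth, J. Stat. Phys. 61, 749 (1990).
23. C. Borgs, J. Chayes, J. Kahn and L. Lovász, Random Struct. Algorithms 42, 1 (2013).
24. O. A. McBryan and T. Spencer, Commun. Math. Phys. 53, 299 (1977).
25. F. Wegner, Z. Phys. B 44, 9 (1981).
26. D. R. Nelson and J. M. Kosterlitz, Phys. Rev. Lett. 39, 1201 (1977).
27. E. E. Vdovin et al., Phys. Rev. B 89, 205305 (2014).
28. G. Carlier, SIAM J. Optim. 33, 1463 (2023).

**Table 1. Upper limits for a triangular array with two assumed hopping amplitudes.** The last column also assumes $W=30$ meV.

| $t$ (meV) | $T_c$, Theorem 1 | $N_0$ at 70 K | $N_0$ at 10 K | BKT temperature, Eq. 18 |
|---|---|---|---|---|
| 0.38 (generous) | 26 K | 1.7 | not bounded | 12 K |
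| 0.07 (tunneling estimate) | 4.9 K | 1.1 | 2.0 | 0.9 K |
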